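\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}

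\begin{document}

\title{A complete criterion for Nielsen--Schreier varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A variety of algebras is Nielsen--Schreier if all subalgebras of its free algebras are free. We prove a conjecture of Dotsenko and Umirbaev: in characteristic zero, this happens if and only if the universal multiplicative enveloping algebras of free algebras are free associative algebras. Equivalently, the Gr\"obner basis of the corresponding operad must satisfy one combinatorial condition. Over an arbitrary field, the same condition characterizes the Nielsen--Schreier property for divided power algebras, while for ordinary algebras it is insufficient in every positive characteristic. Finally, we show that no algorithm can recognize a Nielsen--Schreier variety from a finite list of identities, even for algebras with one binary operation.
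\end{abstract}

\maketitle

\section{Introduction}

The theorem of Nielsen and Schreier on subgroups of free groups has several counterparts in ring theory. Subalgebras of free algebras are free for nonassociative algebras (Kurosh \cite{Kurosh}), for commutative and for anticommutative algebras (Shirshov \cite{Shirshov2}), for Lie algebras (Shirshov \cite{Shirshov1}, Witt \cite{Witt}), and for restricted Lie algebras (Witt \cite{Witt}). Varieties with this property are called \emph{Nielsen--Schreier}. In the Dniester Notebook \cite[Question 1.179]{Dniester}, Parfenov asked for a description of all of them.

Two general results are available in characteristic zero. Umirbaev \cite{Um94,Um96} showed that a variety is Nielsen--Schreier exactly when, for each free algebra $F$, the universal multiplicative enveloping algebra $U(F)$ is a free associative algebra \emph{and} is a free module over $U(H)$ for each graded subalgebra $H\subset F$. The second requirement, which involves all subalgebras, is hard to verify. Dotsenko and Umirbaev \cite[Th.~4.1]{DU} then found a sufficient condition in terms of the operad $\calO$ of the variety. It consists of two requirements on the leading terms of reduced Gr\"obner bases of the shuffle operad $\calO^f$:
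\begin{itemize}
\item[(M1)] with respect to the reverse graded path-lexicographic ordering, the minimal leaf of every leading term is attached to the root vertex;
\item[(M2)] with respect to some ordering, every leading term is a left comb in which the two smallest leaves are siblings.
\end{itemize}
This gave many new examples, among them pre-Lie and Lie-admissible algebras. They conjectured \cite[Conj.~4.8]{DU} that (M1) alone is necessary and sufficient. The latest progress known to us is due to Dotsenko and Zhakhayev \cite{DZ}. They proved the Nielsen--Schreier property for the identity $x(x^2)^2=(x^2)^2x$ and for an infinite family of similar identities, none of which is covered by the criterion of \cite{DU}, and left the conjecture open. Our first result proves it.

\begin{itheorem}[Th.~\ref{th:zero}]
Let $\frM$ be a variety of algebras over a field of characteristic zero, with operad $\calO$. The following are equivalent:
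\begin{enumerate}
\item $\frM$ is Nielsen--Schreier;
\item for each free algebra $F$ of $\frM$, the associative algebra $U(F)$ is free;
\item the derivative $\partial\calO$ is a free twisted associative algebra;
\item $\calO$ satisfies \textup{(M1)}.
\end{enumerate}
\end{itheorem}

The new implication is from (2), (3) or (4) to (1). The implication $(1)\Rightarrow(2)$ is Umirbaev's, and for the relations between (2), (3) and (4) see \cite[Lemma 4.2]{DU}. We include proofs of all of them.

Finding a systematic approach in positive characteristic is posed as an open problem in \cite{DU}. It turns out that the criterion holds over every field if one uses the divided power algebras of Fresse \cite{Fresse}, and fails otherwise.

\begin{itheorem}[Th.~\ref{th:main} and Th.~\ref{th:charp}]
Over any field, all subalgebras of free divided power $\calO$-algebras are free if and only if $\calO$ satisfies \textup{(M1)}. On the other hand, over any field of positive characteristic there is a variety defined by multilinear identities that satisfies \textup{(M1)}, \textup{(M2)} and condition \textup{(2)} above, but is not Nielsen--Schreier.
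\end{itheorem}

For the Lie operad, the first assertion is Witt's theorem on restricted Lie algebras. For the pre-Lie operad it appears to be new. We do not obtain a criterion for all varieties of ordinary algebras in positive characteristic; our example shows that none can be stated in terms of $\calO^f$ alone.

A Gr\"obner basis may be infinite, so one may ask whether (M1) can be replaced by a finite test. It cannot, even for the type of algebras in Parfenov's question.

\begin{itheorem}[Th.~\ref{th:undec}]
Fix a field of characteristic zero. There is no algorithm that decides, given finitely many identities with integer coefficients in one binary operation, whether they define a Nielsen--Schreier variety.
\end{itheorem}

The proof of the criterion is elementary. We first work with algebras in which each variable occurs at most once. There one can descend from a free algebra to any subalgebra in steps, each of which affects only the elements containing one chosen variable. These elements form a module over a free associative algebra, and submodules of free modules over such an algebra are free. We then return to usual algebras by taking invariants of symmetric groups. The descent is related to Shirshov's elimination of a generator \cite{Shirshov1}, \cite[Lemma 4.6]{DU}, and the use of modules over $U(F)$ goes back to \cite{Um94}.

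Section \ref{sec:recoll} collects the background. Section \ref{sec:sqfree} carries out the descent, and Section \ref{sec:crit} proves the criterion. Section \ref{sec:charp} treats positive characteristic, and Section \ref{sec:undec} proves the undecidability theorem.

\section{Conventions and recollections}\label{sec:recoll}

The ground field $\kk$ is arbitrary unless stated otherwise. As in \cite{DU}, structure operations have arity at least two, and there are finitely many of each arity; the finiteness is needed only to speak of Gr\"obner bases. Thus our operads satisfy $\calO(0)=0$ and $\calO(1)=\kk$. General references are \cite{BD,LV}.

\subsection{Species and operads}

A \emph{species} $\calS$ assigns a vector space $\calS(I)$ to each finite set $I$, functorially in bijections. We write $\calS(n)$ for $\calS(\{1,\dots,n\})$, and call $\calS$ \emph{reduced} if $\calS(\varnothing)=0$. The Cauchy product, the composition with a reduced species $\calP$, and the derivative are
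\begin{gather}
(\calS\cdot\calP)(I)=\bigoplus_{I=J\sqcup K}\calS(J)\otimes\calP(K),\label{eq:cauchy}\\
(\calS\circ\calP)(I)=\bigoplus_{\pi}\calS(\pi)\otimes\bigotimes_{J\in\pi}\calP(J),\label{eq:comp}\\
\partial\calS(I)=\calS(I\sqcup\{\star\}).\notag
\end{gather}
In \eqref{eq:comp}, $\pi$ runs over the partitions of $I$ into nonempty blocks. Monoids for $\circ$ are operads, and monoids for the Cauchy product are \emph{twisted associative algebras}. We write $T(-)$ for tensor algebras and $\calT(\calX)$ for the free operad on $\calX$. For a vector space $V$, put
\[
\calS(V)=\bigoplus_n\bigl(\calS(n)\otimes V^{\otimes n}\bigr)_{S_n}.
\]
Then $\calO(V)$ is the free $\calO$-algebra on $V$. In characteristic zero every variety consists of the algebras over an operad.

\subsection{Divided power algebras}\label{sec:gamma}

We recall the construction of \cite[Sec.~1.1]{Fresse}; see also \cite{Cesaro,Ikonicoff}. Put
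\[
\Gamma\calO(V)=\bigoplus_n\bigl(\calO(n)\otimes V^{\otimes n}\bigr)^{S_n}.
\]
For a reduced species $\calP$, let $\calP^{\mathrm{inv}}$ be the graded space $\bigoplus_n\calP(n)^{S_n}$. The group $S_k$ acts freely on ordered partitions into $k$ nonempty blocks, so the norm map gives an isomorphism
\begin{equation}\label{eq:inv}
(\calO\circ\calP)^{\mathrm{inv}}\cong\Gamma\calO(\calP^{\mathrm{inv}}),
\end{equation}
natural in $\calP$. Let $\underline V$ be the species equal to $V$ on one-element sets and to zero elsewhere, and let $\calM=\calO\circ\underline V$. Then $\calM^{\mathrm{inv}}=\Gamma\calO(V)$. The isomorphism \eqref{eq:inv} for $\calP=\calM$ and the composition $\calO\circ\calM\to\calM$ make $\Gamma\calO$ a monad. Its algebras are the \emph{divided power $\calO$-algebras}. Naturality of \eqref{eq:inv} has the following consequence.
\begin{itemize}
\item[($\dagger$)] If $\calP\subset\calM$ is a subspecies, the morphism $\Gamma\calO(\calP^{\mathrm{inv}})\to\Gamma\calO(V)$ extending the inclusion is obtained from $\calO\circ\calP\to\calM$ by taking invariants.
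\end{itemize}
The norm map $\calO(V)\to\Gamma\calO(V)$ is a morphism of monads. It is an isomorphism if each $\calO(n)$ is a projective $\kk S_n$-module. In particular, in characteristic zero divided power algebras are just $\calO$-algebras.

\subsection{Square-free algebras}\label{sec:Ngraded}

Let $N$ be a finite set. An \emph{$N$-graded space} is a family of vector spaces $W(I)$ indexed by the subsets $I\subset N$. No group acts on it. It is \emph{reduced} if $W(\varnothing)=0$. Formula \eqref{eq:cauchy} defines the product of two $N$-graded spaces. Formula \eqref{eq:comp} defines $\calS\circ W$ for a species $\calS$ and a reduced $N$-graded space $W$. The functor $\calS\mapsto\calS\circ W$ is exact and preserves Cauchy products.

An \emph{$N$-graded $\calO$-algebra} is an algebra over the monad $W\mapsto\calO\circ W$ on reduced $N$-graded spaces. In other words, it is an $\mathbb{N}^N$-graded $\calO$-algebra concentrated in nonzero square-free multidegrees. Subalgebras of such algebras are understood to be $N$-graded.

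If a vector space $W$ is graded by nonzero elements of $\mathbb{N}^N$ and $W^{\mathrm{sf}}$ is its square-free part, then the norm map identifies the square-free parts of $\calO(W)$ and $\Gamma\calO(W)$. Both are equal to $\calO\circ W^{\mathrm{sf}}$.

\subsection{Free generators}

We have three kinds of algebras: ordinary, divided power, and $N$-graded. In each case, write $\sfF(W)$ for the free algebra on $W$. It is graded by the degree in $W$. For an algebra $A$, let $A^2$ be the image in $A$ of the part of $\sfF(A)$ of degree at least two. If $A$ is positively graded or $N$-graded, induction on the degree shows that any graded complement of $A^2$ generates $A$.

\begin{lemma}\label{lm:gens}
If $A$ is free and $W$ is a complement of $A^2$ in $A$, the morphism $\sfF(W)\to A$ is injective.
\end{lemma}

\begin{proof}
Let $A=\sfF(V)$. Projection to degree one is an isomorphism $W\cong V$. Suppose that the lowest nonzero component $u_d$ of $u\in\sfF(W)$ has degree $d$. Then the component of degree $d$ of the image of $u$ is the image of $u_d$ under $\sfF(W)\cong\sfF(V)$, which is not zero.
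\end{proof}

The next reduction is standard; compare \cite{Lewin}. It applies to ordinary and to divided power algebras.

\begin{lemma}\label{lm:graded}
If all graded subalgebras of $\sfF(V)$ are free, then all its subalgebras are free.
\end{lemma}

\begin{proof}
Let $H$ be a subalgebra, and let $\hat H$ be the span of the top degree components of its elements. Choose a linear bijection $s\colon\hat H\to H$ such that $\deg(s(a)-a)<n$ for $a\in\hat H_n$. For a graded subspace $W\subset\hat H$, let $\phi,\phi_s\colon\sfF(W)\to\sfF(V)$ be the morphisms extending the inclusion and $s$. Give $\sfF(W)$ the grading induced from that of $W$. Since $\sfF(s)$ is induced by the tensor powers of $s$, we have $\deg(\phi_s(u)-\phi(u))<n$ for $u$ homogeneous of degree $n$.

Taking $W=\hat H$, we see that $\hat H$ is a subalgebra, so it is free. Now take for $W$ a graded complement of $\hat H^2$. By Lemma \ref{lm:gens}, $\phi\colon\sfF(W)\to\hat H$ is bijective. It is the associated graded map of $\phi_s\colon\sfF(W)\to H$, which is therefore bijective too.
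\end{proof}

\subsection{Universal multiplicative enveloping algebras}\label{sec:env}

Substitution into the input $\star$, that is $uv=u\circ_\star v$, makes $\calU=\partial\calO$ a twisted associative algebra with $\calU(\varnothing)=\kk$. Let $\calU_+$ be the ideal formed by the components with $I\neq\varnothing$, and let $\calQ=\calU_+/\calU_+^2$. The condition that we shall actually use is the following:
\begin{itemize}
\item[(D)] the canonical surjection $T(\calQ)\to\gr\calU=\bigoplus_{d\ge0}\calU_+^d/\calU_+^{d+1}$ is bijective.
\end{itemize}
In characteristic zero, $\calQ$ lifts to a subspecies of $\calU_+$. So in that case (D) says precisely that $\partial\calO$ is a free twisted associative algebra.

Suppose that $\calO$ is the quotient of $\calT(\calX)$ by the ideal generated by the image of a morphism of species $\calR\to\calT(\calX)$. Let $A$ be an $\calO$-algebra. An element of $\partial\calX(A)$ is an operator given by a structure operation with one open input $\star$ and elements of $A$ at the other inputs. An element of $\partial\calR(A)$ is an identity filled in the same way. Reading its monomials along the path from the root to $\star$ gives an element of $T(\partial\calX(A))$. The \emph{universal multiplicative enveloping algebra} $U(A)$ is the quotient of $T(\partial\calX(A))$ by all these elements. For $F=\calO(V)$, it equals $\calU(V)$, the part of $\calO(V\oplus\kk\star)$ linear in $\star$; see \cite[Sec.~2]{DU}.

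Keeping only the monomials in which $\star$ is attached to the root, we get the \emph{root map}
\[
\rho_A\colon\partial\calR(A)\to\partial\calX(A).
\]
If $U(A)_+$ denotes the augmentation ideal, then $U(A)_+/U(A)_+^2=\coker\rho_A$.

\begin{lemma}\label{lm:env}
Let $F$ be a free $\calO$-algebra.
\begin{enumerate}
\item If $\rho_F$ is injective, then $U(F)$ is a free associative algebra.
\item If $U(F)$ is a free associative algebra, then the canonical map from $T(\coker\rho_F)$ to the graded algebra associated with the powers of $U(F)_+$ is bijective. If this holds for all free $F$, then \textup{(D)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\partial\calX(F)$ is positively graded. Let $Y$ be a graded complement of the image of $\rho_F$. Consider the endomorphism of $T(\partial\calX(F))$ that fixes $Y$ and sends $\rho_F(r)$ to the relation given by $r$. It preserves degrees and is the identity modulo decomposable elements, so it is an automorphism. Hence $U(F)\cong T(Y)$.

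(2) After subtracting scalars, we may assume that the free generators lie in $U(F)_+$, and the first claim follows. The canonical map respects multidegrees in a basis of $V$, and its multilinear components are the components of the map in (D).
\end{proof}

\subsection{Gr\"obner bases}

We refer to \cite{BD,DK} for shuffle operads and their Gr\"obner bases. The \emph{depth} of a tree monomial will mean the number of internal vertices on the path from the root to its minimal leaf. We use only one feature of the reverse graded path-lexicographic ordering: of two monomials with the same leaves, the one of smaller depth is larger. Condition (M1) says that all leading terms of the reduced Gr\"obner basis have depth one. The following is essentially \cite[Lemma 4.2]{DU}; we give a proof valid over any field.

\begin{proposition}\label{prop:M1}
Conditions \textup{(M1)} and \textup{(D)} are equivalent.
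\end{proposition}

\begin{proof}
Regard $\star$ as smaller than all other leaves. A monomial of depth $d$ is uniquely a product, for $\circ_\star$, of $d$ monomials of depth one, which we call its factors. So $\calU_+^d$ is spanned by the monomials of depth at least $d$. Reduction to normal form never decreases depth. Hence the normal monomials of depth $d$ form a basis of $\calU_+^d/\calU_+^{d+1}$, and the products of normal monomials of depth one form a basis of $T(\calQ)$. The factors of a normal monomial are normal. It follows that (D) holds if and only if all products of normal monomials of depth one are normal.

Consider a divisor of depth one of such a product. If it contains a vertex on the path to $\star$, its own minimal leaf points towards $\star$, so it contains only one such vertex. In any case it lies inside one factor. Thus (M1) implies (D). Conversely, all proper divisors of a leading term of the reduced Gr\"obner basis are normal. A leading term of depth at least two is therefore a non-normal product of normal monomials of depth one, which contradicts (D).
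\end{proof}

\section{Freeness of square-free subalgebras}\label{sec:sqfree}

This section contains the key step.

\begin{theorem}\label{th:sqfree}
Suppose that $\calO$ satisfies \textup{(D)}. For every finite set $N$, every subalgebra of a free $N$-graded $\calO$-algebra is free.
\end{theorem}

Fix $i\in N$. Any reduced $N$-graded space splits as $W=W_0\oplus W_1$, where $W_0$ is supported on the subsets not containing $i$, and $W_1$ on those containing $i$. In a partition of a set containing $i$, exactly one block contains $i$. Therefore
\begin{equation}\label{eq:split}
\calO\circ W=(\calO\circ W_0)\ \oplus\ (\calU\circ W_0)\cdot W_1 .
\end{equation}
The two summands are the components without $i$ and with $i$. The second one is a free left module over the $N$-graded associative algebra $\calU\circ W_0$, which acts by operations of $\calO$ whose other arguments lie in $W_0$.

\begin{lemma}\label{lm:step}
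Suppose that $\calO$ satisfies \textup{(D)}. Let $A$ be a free $N$-graded algebra, and let $H$ be a subalgebra with $H(I)=A(I)$ whenever $i\notin I$. Then $H$ is free.
\end{lemma}

\begin{proof}
Let $A=\calO\circ W$ and $E=\calU\circ W_0$. The algebra $E$ has a finite filtration by the ideals $\calU_+^d\circ W_0$. By (D), the associated graded algebra is $T(\calQ\circ W_0)$. Choose a complement $G$ of $\calU_+^2\circ W_0$ in $\calU_+\circ W_0$. Then $G$ is reduced and $E=T(G)$.

By \eqref{eq:split}, $H=(\calO\circ W_0)\oplus L$ for an $E$-submodule $L\subset E\cdot W_1$. We show that $L$ is free by the usual argument for graded modules over tensor algebras (compare \cite{Cohn}). The action map $G\cdot(E\cdot W_1)\to E\cdot W_1$ is injective, hence so is its restriction $G\cdot L\to L$. Choose a complement $W_1'$ of the image. Then
\[
L=W_1'\oplus G\cdot L=W_1'\oplus G\cdot W_1'\oplus G\cdot G\cdot L=\dots=E\cdot W_1',
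\]
where the process stops because $G$ is reduced and $N$ is finite. The space $W_1'$ is supported on subsets containing $i$. Applying \eqref{eq:split} to $W_0\oplus W_1'$, we find that the morphism $\calO\circ(W_0\oplus W_1')\to H$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sqfree}]
Let $N=\{1,\dots,n\}$, and let $H$ be a subalgebra of a free algebra $A$. For $0\le j\le n$, put
\[
H_j(I)=
\begin{cases}
H(I),& I\subset\{1,\dots,j\},\\
A(I),&\text{otherwise}.
\end{cases}
\]
If the value of an operation lies in a component indexed by a subset of $\{1,\dots,j\}$, then so do all its arguments. Hence each $H_j$ is a subalgebra, and
\[
A=H_0\supset H_1\supset\dots\supset H_n=H.
\]
Moreover, $H_j(I)=H_{j-1}(I)$ whenever $j\notin I$. By Lemma \ref{lm:step}, if $H_{j-1}$ is free, then so is $H_j$.
\end{proof}

\section{The criterion for the Nielsen--Schreier property}\label{sec:crit}

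\begin{theorem}\label{th:main}
For an operad $\calO$ over an arbitrary field, the following are equivalent:
\begin{enumerate}
\item every subalgebra of every free divided power $\calO$-algebra is free;
\item $\calO$ satisfies \textup{(D)};
\item $\calO$ satisfies \textup{(M1)}.
\end{enumerate}
\end{theorem}

Here is an illustration in characteristic zero. Consider one binary operation, and write $x*y=xy+yx$ and $[x,y]=xy-yx$. Let $f(x)$ be any nonzero homogeneous polynomial of degree at least two in the operation $*$. The linearization of $[x,f(x)]=0$ has a leading term of depth one in which only the root is labelled by the bracket. This term has no self-overlaps, so (M1) holds and the variety is Nielsen--Schreier. The examples of \cite{DZ} are those where $f$ is a monomial.

\begin{proof}
By Proposition \ref{prop:M1}, it remains to compare (1) and (2). In both directions we pass through square-free algebras: the first lemma below deduces (1) from Theorem \ref{th:sqfree}, and the second extracts (D) from one particular subalgebra.

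\begin{lemma}\label{lm:suff}
If \textup{(D)} holds, every graded subalgebra $H\subset\Gamma\calO(V)$ is free.
\end{lemma}

\begin{proof}
Let $W=\bigoplus_n W_n$ be a graded complement of $H^2$ in $H$. The morphism $\Gamma\calO(W)\to H$ is surjective, and we must show that it is injective. Let $\calM=\calO\circ\underline V$. Since $W_n\subset\calM(n)^{S_n}$, the trivial $S_n$-modules $\calP(n)=W_n$ form a subspecies $\calP\subset\calM$ with $\calP^{\mathrm{inv}}=W$. By ($\dagger$), it suffices to prove that
\[
\psi\colon\calO\circ\calP\to\calM
\]
is injective. We use induction on the arity $n$, the case $n=1$ being clear.

Let $\calP_{<n}$ be the part of $\calP$ of arity less than $n$, and restrict all species to the subsets of $N=\{1,\dots,n\}$. Then $\calM$ becomes a free $N$-graded algebra. Its subalgebra $K=\psi(\calO\circ\calP_{<n})$ is free by Theorem \ref{th:sqfree}. For $I\ne N$, the induction hypothesis gives $K(I)=\calP(I)\oplus K^2(I)$, while $K(N)=K^2(N)$. So $\calP_{<n}$ is a complement of $K^2$ in $K$. By Lemma \ref{lm:gens}, $\psi$ is injective on $(\calO\circ\calP_{<n})(n)$.

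Now $(\calO\circ\calP)(n)=W_n\oplus(\calO\circ\calP_{<n})(n)$. Suppose that $w+\psi(u)=0$, with $w$ in the first summand and $u$ in the second. The element $w$ is $S_n$-invariant, and $\psi$ is equivariant and injective on the second summand. Hence $u$ is invariant. By \eqref{eq:inv}, $u$ is an element of degree $n$ in $\Gamma\calO(W_1\oplus\dots\oplus W_{n-1})$, so $w=-\psi(u)\in H^2$. Thus $w=0$, and then $u=0$.
\end{proof}

\begin{lemma}\label{lm:nec}
If all subalgebras of free divided power $\calO$-algebras are free, then \textup{(D)} holds.
\end{lemma}

\begin{proof}
Fix a finite set $I$. Let $N=I\sqcup\{\star\}$, and let $V$ have a basis $\{x_i\}_{i\in N}$. Let $H\subset\Gamma\calO(V)$ be the sum of all multihomogeneous components except $\kk x_\star$. It is a subalgebra, so by Lemma \ref{lm:gens} it is freely generated by a multihomogeneous complement of $H^2$. Passing to square-free parts, we get $H^{\mathrm{sf}}=\calO\circ W$ for some $N$-graded space $W$.

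Apply \eqref{eq:split} with $i=\star$. The space $W_0$ is spanned by the $x_i$ with $i\in I$. For $J\subset I$, we have $H^{\mathrm{sf}}(J\sqcup\{\star\})=\calU_+(J)$. Put $G(J)=W(J\sqcup\{\star\})\subset\calU_+(J)$. Then \eqref{eq:split} says that the multiplication $\calU\cdot G\to\calU_+$ is an isomorphism of $I$-graded spaces. Iterating, we obtain $\calU=T(G)$ on the subsets of $I$. So the map in (D) is bijective on $I$.
\end{proof}

Together with Lemma \ref{lm:graded}, these two lemmas prove the theorem.
\end{proof}

\begin{theorem}\label{th:zero}
Let $\frM$ be a variety of algebras over a field of characteristic zero, with operad $\calO$. The following are equivalent:
\begin{enumerate}
\item $\frM$ is Nielsen--Schreier;
\item for each free algebra $F$ of $\frM$, the associative algebra $U(F)$ is free;
\item $\partial\calO$ is a free twisted associative algebra;
\item $\calO$ satisfies \textup{(M1)}.
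\end{enumerate}
\end{theorem}

\begin{proof}
Divided power algebras are now ordinary algebras, and (3) is (D). So (1), (3) and (4) are equivalent by Theorem \ref{th:main}. If $\partial\calO=T(\calQ)$, then $U(\calO(V))=T(\calQ(V))$, which gives $(3)\Rightarrow(2)$. The converse is Lemma \ref{lm:env}(2).
\end{proof}

In particular, the module condition in Umirbaev's criterion is automatic. We record it in the form used in \cite{DZ}.

\begin{corollary}\label{cor:left}
Under the conditions of Theorem \ref{th:zero}, $U(F)$ is a free left $U(H)$-module for every graded subalgebra $H$ of a free algebra $F$.
\end{corollary}

\begin{proof}
Let $F=\calO(V)$. In $\calO(V\oplus\kk\star)$, consider the sum of $H$ and the ideal generated by $\star$. This subalgebra is free, on generators that are homogeneous in $V$ and in $\star$. Those of degree zero in $\star$ freely generate $H$. Those of degree one in $\star$ are then a basis of $U(F)$ as a left $U(H)$-module.
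\end{proof}

\begin{remark}
The side matters. In \cite{DU}, condition (M2) serves to make $U(F)$ a free \emph{right} $U(H)$-module, and this can fail in a Nielsen--Schreier variety. Take binary operations $f,g$ and ternary operations $t,t'$ subject to
\[
t(f(a,x),y,b)=t'(a,x,g(y,b)).
\]
No identity has $f$ or $g$ at the root, so both are injective on $F\otimes F$ for every free algebra $F$. It follows that $\rho_F$ is injective, and the variety is Nielsen--Schreier. Let $F$ be free on $x,y,b$, and let $H$ be generated by $x$, $y$ and $w=g(y,b)$. The operators $u=f(\star,x)$ and $u'=t'(\star,x,w)$ belong to a basis of the free left $U(H)$-module $U(H)_+$. In $U(F)$ we have $t(\star,y,b)\,u=u'$. So $U(F)\otimes_{U(H)}U(H)_+\to U(F)$ is not injective, and $U(F)$ is not even flat as a right $U(H)$-module.
\end{remark}

\section{Positive characteristic}\label{sec:charp}

Let $\kk$ have characteristic $p>0$. We begin with two consequences of Theorem \ref{th:main}.

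\begin{corollary}
If each $\calO(n)$ is a projective $\kk S_n$-module, for example if $\calO$ comes from a nonsymmetric operad, then the variety of $\calO$-algebras is Nielsen--Schreier if and only if \textup{(M1)} holds.
\end{corollary}

\begin{proof}
The norm map is an isomorphism of monads.
\end{proof}

Divided power Lie algebras are the same as restricted Lie algebras \cite{Fresse}, so the first half of the next statement is Witt's theorem \cite{Witt}. Divided power pre-Lie algebras were studied by Dokas \cite{Dokas} and described by Cesaro \cite{Cesaro}.

\begin{corollary}
Subalgebras of free restricted Lie algebras are free, and so are subalgebras of free divided power pre-Lie algebras.
\end{corollary}

\begin{proof}
Over $\mathbb{Q}$, the defining relations of both operads form Gr\"obner bases satisfying (M1); see \cite[Sec.~4 and~5]{DU}. All their coefficients are $\pm1$. Hence the S-polynomials reduce to zero over $\mathbb{Z}$, and the same relations are Gr\"obner bases over any field.
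\end{proof}

For ordinary algebras, Theorem \ref{th:zero} does not survive. Consider a binary product $xy$, a totally symmetric $p$-ary operation $c$, and a $2p$-ary operation $t$. Let $\frM_p$ be the variety defined by
\begin{equation}\label{eq:charp}
c(x_1y_1,\dots,x_py_p)=\sum_{\sigma\in S_p}t(x_{\sigma(1)},y_{\sigma(1)},\dots,x_{\sigma(p)},y_{\sigma(p)}).
\end{equation}

\begin{theorem}\label{th:charp}
The variety $\frM_p$ satisfies \textup{(M1)} and \textup{(M2)}, and $U(F)$ is free for each of its free algebras $F$, but it is not Nielsen--Schreier. Moreover, its shuffle operad is isomorphic to that of a Nielsen--Schreier variety.
\end{theorem}

\begin{proof}
The identity \eqref{eq:charp} is invariant under the subgroup $S_p\subset S_{2p}$ permuting the pairs $(x_i,y_i)$. The right hand sides of its $(2p)!/p!$ translates have disjoint supports. So the relations form the permutation module $\calR(2p)=\kk[S_{2p}/S_p]$, which embeds in the module $\kk S_{2p}$ generated by $t$. The leading terms of the translates are distinct trees with one internal vertex, and such trees have no overlaps. Thus (M1) and (M2) hold, and the shuffle operad is free.

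The stabilizers for the action of $S_{2p-1}$ on $S_{2p}/S_p$ are isomorphic to $S_{p-1}$, whose order is prime to $p$. So $\partial\calR$ is a projective, hence injective, $\kk S_{2p-1}$-module, and its embedding in $\partial\calX$ splits. Therefore $\rho_F$ is injective, and $U(F)$ is free by Lemma \ref{lm:env}(1).

In the free algebra on $x,y$, let $H$ be generated by $w=xy$. If $H$ were free, it would be free on $w$ by Lemma \ref{lm:gens}. However,
\[
c(w,\dots,w)=p!\,t(x,y,\dots,x,y)=0,
\]
while $c(z,\dots,z)\neq0$ in the free algebra on $z$, as there are no relations in degree $p$.

Finally, replace the left hand side of \eqref{eq:charp} by zero. This gives a free operad $\calT(\calX')$, whose shuffle operad is free on the same number of generators in each arity as before. Its algebras form a Nielsen--Schreier variety (compare \cite{Polin}). Indeed, a free algebra satisfies $F=V\oplus\calX'(F)$. For a graded subalgebra $H$, the map $\calX'(H)\to\calX'(F)$ is injective, since $H$ is a direct summand of the vector space $F$. So $H=W\oplus\calX'(H)$ for some $W$, and $H$ is free on $W$. It remains to apply Lemma \ref{lm:graded}.
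\end{proof}

\section{Undecidability for one binary operation}\label{sec:undec}

In this section $\kk$ has characteristic zero, and algebras have one binary operation. As before, $x*y=xy+yx$ and $[x,y]=xy-yx$. We identify species with the corresponding functors on vector spaces. A \emph{natural map} is a linear map, defined for all algebras $A$ at once, that is given by multilinear polynomials with rational coefficients.

A \emph{two-counter machine} has a finite set of states, including an initial state $q_0$ and a final state $h\neq q_0$. Each state $q\ne h$ carries one instruction, for $i=1$ or $2$, of one of two kinds:
\begin{itemize}
\item add $1$ to counter $i$ and pass to $q'$;
\item if counter $i$ is zero, pass to $q'$; otherwise subtract $1$ from it and pass to $q''$.
\end{itemize}
The machine \emph{halts} if it reaches $h$ when started in $q_0$ with both counters zero. Minsky proved that halting is undecidable \cite[Ch.~14]{Minsky}. Simulating these machines is a classical method in algebra; see the survey \cite{Sapir}.

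\begin{theorem}\label{th:undec}
From a two-counter machine one can compute finitely many multilinear identities with integer coefficients that define a Nielsen--Schreier variety if and only if the machine does not halt. Consequently, the Nielsen--Schreier property of finitely based varieties of algebras with one binary operation is undecidable.
\end{theorem}

We first construct operations that behave like pushing a symbol onto a stack. We then encode the machine by a linear map that is injective unless the machine halts. Finally, we make this map a part of the root map of a variety.

\subsection{Stack operations}

For an algebra $A$, consider the natural maps
\begin{align*}
\beta&\colon\Lambda^2A\to A,& a\wedge b&\mapsto[a,b],\\
\gamma&\colon S^2\Lambda^2A\to A,& uv&\mapsto\beta(u)*\beta(v),
\end{align*}
and let $B$ and $C$ be their images. Call $A$ \emph{separated} if $\beta$ and $\gamma$ are injective and $B\cap C=0$.

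\begin{lemma}\label{lm:sep}
Suppose that each defining identity of a variety is a linear combination of terms $x*([a,b]*[c,d])$, where $x,a,b,c,d$ are polynomials. Then each free algebra $F=\calO(V)$ is separated, and $(V\oplus B)\cap C=0$.
\end{lemma}

\begin{proof}
In the absolutely free algebra, the ideal of identities is spanned by the values of the defining identities and by the products with a factor in that ideal. Hence $F=V\oplus(F\otimes F)/K$, where $K$ is spanned by the values of the defining identities on $F$ with the outermost product left unevaluated. By assumption, $K$ lies in the subspace $F\cdot C$ of $S^2F$. So
\[
F=V\oplus\Lambda^2F\oplus(S^2F/K).
\]
Thus $\beta$ is injective and $(V\oplus B)\cap C=0$. The map $S^2F\to S^2(F/C)$ kills $K$ and is injective on $S^2B$, so $\gamma$ is injective.
\end{proof}

Put $Z(A)=\Lambda^2S^2\Lambda^2A$ and $D(A)=Z(A)\otimes Z(A)$. Let $\zeta\colon Z(A)\to A$ be given by $\zeta(u\wedge u')=[\gamma(u),\gamma(u')]$. It is injective when $A$ is separated.

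\begin{lemma}\label{lm:stack}
There are natural maps
\[
\sigma_0,\sigma_1\colon A\otimes D(A)\to B,\qquad \tau\colon A\otimes D(A)\to C,\qquad \pi\colon A^{\otimes2}\otimes D(A)^{\otimes2}\to A
\]
such that, for separated $A$, all four are injective and the images of $\sigma_0$ and $\sigma_1$ intersect trivially.
\end{lemma}

\begin{proof}
Define $\sigma\colon A\otimes Z(A)\to A$ by
\[
\sigma(x,u\wedge u')=[[x,c],c']-[[x,c'],c],\qquad c=\gamma(u),\quad c'=\gamma(u').
\]
Let $A$ be separated. Then $B$ contains the direct sum of $[B,B]\cong\Lambda^2B$, $[B,C]\cong B\otimes C$ and $[C,C]\cong\Lambda^2C$. The map $\sigma$ is the composite
\[
A\otimes\Lambda^2C\subset A\otimes C\otimes C\to\Lambda^2A\otimes C\cong[B,C].
\]
An element of its kernel is a tensor in $A^{\otimes 3}$ that is symmetric in the first two factors and skew in the last two, so it is zero. For $z,z'\in Z(A)$ and $d,d'\in D(A)$, put
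\begin{align*}
\sigma_0(x,z\otimes z')&=[\sigma(x,z),\zeta(z')],&
\sigma_1(x,z\otimes z')&=\sigma(\sigma(x,z),z'),\\
\tau(x,z\otimes z')&=\sigma(x,z)*\zeta(z'),&
\pi(x,y,d,d')&=\sigma_0(x,d)*\sigma_1(y,d').
\end{align*}
If subspaces $B',B''\subset B$ intersect trivially, then both the bracket and $*$ are injective on $B'\otimes B''$. Applying this to $[B,C]$ and $[C,C]$ shows that $\sigma_0$ and $\tau$ are injective. The map $\sigma_1$ is injective because $\sigma$ is. The images of $\sigma_0$ and $\sigma_1$ lie in $[B,B]$ and $[B,C]$ respectively, so they intersect trivially, and $\pi$ is injective.
\end{proof}

\begin{lemma}\label{lm:labels}
Let $s\le2^\ell$, and let $1\le a_j\le9$ and $m_j\ge17+\ell$ for $j=1,\dots,s$. There is a natural map
\[
\bigoplus_{j=1}^sA^{\otimes a_j}\otimes D(A)^{\otimes m_j}\to C
\]
that is injective for separated $A$. On each summand, it is a composite ending with $\tau$.
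\end{lemma}

\begin{proof}
Choose distinct words $w_1,\dots,w_s$ of length $\ell$ in $\sigma_0,\sigma_1$. On the $j$-th summand, apply $\pi$ repeatedly until one factor $A$ remains; this uses at most $16$ factors $D(A)$. Apply $\sigma_0$ until exactly $\ell+1$ factors $D(A)$ remain. Then apply $w_j$, and then $\tau$. By Lemma \ref{lm:stack}, each step is injective, and the images of distinct words of the same length form a direct sum.
\end{proof}

\subsection{Encoding a machine}

For $d\in D(A)$, write $\zero_dx=\sigma_0(x,d)$ and $\one_dx=\sigma_1(x,d)$. Let $K(A)$ be the direct sum of copies of $A^{\otimes4}$ indexed by the states, and write $\langle q;x_1,x_2,x_3,x_4\rangle$ for a pure tensor in the copy indexed by $q$. The first two entries will hold the counters. The third is a clock, and the fourth is a supply of cells.

We define a list of natural maps $A^{\otimes4}\otimes D(A)^{\otimes k}\to K(A)$ with $k\le3$, called \emph{rules}. Below, $x_1,\dots,x_4\in A$ and $d,e,f\in D(A)$ are the arguments. The start rule and the stop rule are
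\[
\langle q_0;\zero_dx_1,\zero_ex_2,\zero_fx_3,x_4\rangle\qquad\text{and}\qquad\langle h;x_1,x_2,x_3,x_4\rangle .
\]
An instruction of the first kind for counter $1$ gives the rule
\[
\langle q;x_1,x_2,x_3,\one_d\one_ex_4\rangle-\langle q';\one_ex_1,x_2,\one_dx_3,x_4\rangle .
\]
An instruction of the second kind for counter $1$ gives the two rules
\begin{gather*}
\langle q;\zero_ex_1,x_2,x_3,\one_dx_4\rangle-\langle q';\zero_ex_1,x_2,\one_dx_3,x_4\rangle,\\
\langle q;\one_ex_1,x_2,x_3,\one_dx_4\rangle-\langle q'';x_1,x_2,\one_d\one_ex_3,x_4\rangle .
\end{gather*}
For counter $2$, the roles of the first two entries are exchanged. Let $\Psi(A)$ be the direct sum of the domains of all rules, and let $\mu_A\colon\Psi(A)\to K(A)$ be the sum of the rules.

\begin{lemma}\label{lm:machine}
Let $F=\calO(V)$ be a separated free algebra of some variety. If the machine does not halt, $\mu_F$ is injective. If it halts and $V$ is infinite-dimensional, the kernel of $\mu_F$ contains a nonzero element of $\Psi(V\oplus B)$.
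\end{lemma}

\begin{proof}
Choose homogeneous bases of $D(F)$ and of a graded complement of the sum of the images of $\sigma_0$ and $\sigma_1$. Apply to the elements of the second basis all words in the operators $\zero_d,\one_d$, with $d$ in the first basis. By Lemma \ref{lm:stack} and induction on degree, the results are distinct and form a basis of $F$. We call the resulting basis elements of $K(F)$ \emph{configurations}.

The map $\mu_F$ sends the basis tensors of $\Psi(F)$ to the following vectors, each occurring once:
\begin{itemize}
\item the start configurations, given by the start rule;
\item the final configurations, that is, those with state $h$;
\item the differences $c-c^+$, where $c$ matches the first term of one of the remaining rules.
\end{itemize}
A configuration $c$ has at most one successor $c^+$, and final configurations have none. Passing to the successor lowers the degree of the fourth entry. So the run $c,c^+,c^{++},\dots$ ends at a configuration without a successor. The differences $c-c^+$ are linearly independent. Modulo them, the configurations without a successor form a basis, and each configuration equals the end of its run. Hence $\mu_F$ is injective if and only if the runs of all start and final configurations have pairwise distinct ends.

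Along the run of a start configuration, the numbers of symbols $\one$ before the first $\zero$ in the first two entries are the values of the counters. So the rules applied follow the computation of the machine, for as long as the fourth entry supplies cells. The number of symbols $\one$ before the first $\zero$ in the third entry is a strictly increasing function of the number of steps, the same for all such runs. Thus two such runs with the same end use the same sequence of rules. Each rule determines $c$ from $c^+$, so the two runs coincide. If the machine does not halt, none of these runs ends at a final configuration, and $\mu_F$ is injective.

Suppose that the machine halts after $n$ steps. Apply the start rule with $x_1,x_2,x_3\in V$ and $x_4=\one_{d_1}\cdots\one_{d_{2n}}v$, where $v\in V$ and all subscripts lie in $D(V)$, all these elements being nonzero. Following the computation, we get elements $c_0,\dots,c_n$ of $K(F)$, the last with state $h$. The relation
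\[
c_0-\sum_{j<n}(c_j-c_{j+1})-c_n=0
\]
comes from a nonzero element of $\ker\mu_F$. All arguments of the rules used lie in $V$, in $B$ or in $D(V)$.
\end{proof}

\subsection{The identities}

For an integer $m\ge1$, put $\Phi(A)=\Psi(A)\otimes D(A)^{\otimes m}$ and $\calR(A)=A\otimes\Phi(A)$. Then
\[
\partial\calR(A)=\Phi(A)\ \oplus\ A\otimes\partial\Phi(A).
\]
On the first summand we have the map $\mu_A\otimes\id$, with values in a direct sum of copies of $A^{\otimes4}\otimes D(A)^{\otimes m}$. By the Leibniz rule, the second summand is a direct sum of terms
\[
A^{\otimes4}\otimes D(A)^{\otimes m'}\qquad\text{and}\qquad A^{\otimes5}\otimes\partial Z(A)\otimes Z(A)\otimes D(A)^{\otimes m'}
\]
with $m'\ge m-1$. By the chain rule, $\partial Z(A)=A\otimes\Lambda^2A\otimes S^2\Lambda^2A$. So $\beta$, $\gamma$ and $\zeta$ map a term of the second type to $A^{\otimes9}\otimes D(A)^{\otimes m'}$, injectively when $A$ is separated.

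The total number of terms grows linearly with $m$. We can therefore compute an $m$ for which Lemma \ref{lm:labels} applies to all of them at once. Composing the maps, we obtain a natural map
\[
v\colon\partial\calR(A)\to C
\]
such that, for separated $A$,
\begin{equation}\label{eq:ker}
\ker v=\ker\mu_A\otimes D(A)^{\otimes m}\subset\Phi(A).
\end{equation}

View $v$ as a morphism of species from $\partial\calR$ to the operad of all nonassociative algebras. For $r\in\calR(I)$ and $i\in I$, let $r_i\in\partial\calR(I\setminus\{i\})$ be obtained by renaming $i$ to $\star$. Our variety is defined by the identities
\begin{equation}\label{eq:ident}
\sum_{i\in I}x_i*v(r_i)=0,\qquad r\in\calR(I).
\end{equation}
The species $\calR$ has finite total dimension. After clearing denominators, this is a finite, computable list of multilinear identities with integer coefficients.

\begin{proof}[Proof of Theorem \ref{th:undec}]
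Since $v$ ends with $\tau$, Lemma \ref{lm:sep} applies to the identities \eqref{eq:ident}. So every free algebra $F=\calO(V)$ of this variety is separated. Write $L_x$ for the operator $x*\star$; the map $x\mapsto L_x$ embeds $F$ in $\partial\calX(F)$. The only term of \eqref{eq:ident} in which $x_i$ is attached to the root is the $i$-th one. Therefore
\[
\rho_F(r)=L_{v(r)},\qquad r\in\partial\calR(F).
\]

Suppose that the machine does not halt. By \eqref{eq:ker} and Lemma \ref{lm:machine}, $\rho_F$ is injective for every free $F$. By Lemma \ref{lm:env}(1) and Theorem \ref{th:zero}, the variety is Nielsen--Schreier.

Suppose that the machine halts. Let $V$ be infinite-dimensional, and put $P=V\oplus B$. By Lemma \ref{lm:machine}, there is a nonzero $\phi\in\Phi(P)$ with $v(\phi)=0$. Let $\delta\colon\Phi(P)\to P\otimes\partial\Phi(P)$ be the map that pulls out each argument in turn and adds the results. Putting the argument back multiplies each homogeneous component by its arity, so $\delta$ is injective. Thus
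\[
\delta\phi=\sum_{j=1}^k y_j\otimes\psi_j,
\]
where $k\ge1$, the elements $y_j\in P$ are linearly independent, and all $\psi_j$ are nonzero.

Let $u_j=v(\star\otimes\psi_j)\in U(F)$, computed in the free algebra $\calO(V\oplus\kk\star)$. That algebra is separated, so $u_j\ne0$ by \eqref{eq:ker}. Evaluating \eqref{eq:ident} on $\star\otimes\phi$ gives
\begin{equation}\label{eq:dep}
0=L_{v(\phi)}+\sum_jL_{y_j}u_j=\sum_jL_{y_j}u_j\quad\text{in }U(F).
\end{equation}
The image of $\rho_F$ consists of operators $L_c$ with $c\in C$, and $P\cap C=0$. So the $L_{y_j}$ are linearly independent in $\coker\rho_F$.

Assume that $U(F)$ is free, and let $d$ be the largest integer such that all $u_j$ lie in $U(F)_+^d$. By Lemma \ref{lm:env}(2), the class of $\sum_jL_{y_j}u_j$ modulo $U(F)_+^{d+2}$ is a nonzero element of $(\coker\rho_F)^{\otimes(d+1)}$. This contradicts \eqref{eq:dep}. So $U(F)$ is not free, and by Theorem \ref{th:zero} the variety is not Nielsen--Schreier.
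\end{proof}

\begin{remark}
For finitely many identities with integer coefficients, checking (D) in a given arity is a finite computation over $\mathbb{Q}$. By Theorem \ref{th:zero}, a failure of the Nielsen--Schreier property is therefore always detected in finite time. Together with Theorem \ref{th:undec}, this shows that recognizing the property is a $\Pi^0_1$-complete problem.
\end{remark}

\end{document}
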